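\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Networks without congestion control]{Lyapunov functions for data
networks without congestion control: a short proof for linear networks and
upstream trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flow-level models of data networks are considered in which sources ignore
congestion and links drop their excess traffic proportionally. Feuillet proved
that linear networks and upstream trees are then stable under the natural
per-link load conditions, provided that the access rates are small enough. We
give a short proof of this result, which applies Foster's criterion to explicit
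functions and needs no limit theorem. It also gives explicit thresholds for the
access rates.
\end{abstract}

\maketitle

\section{Introduction}

Congestion control on the Internet is voluntary. A source that protects its
document with an erasure code need not react to losses, and may transmit at its
access rate until the receiver is able to decode. This has a cost for the
network, since a packet discarded at some link has already used bandwidth on the
earlier links of its route. One would like to know how much traffic such a
network can still carry.

We study this question at flow level, in the sense of Massouli\'e and Roberts
\cite{MR}. Documents arrive at random, each one is sent at a fixed access rate,
and an overloaded link discards the same fraction of all the traffic it
receives. The numbers of transfers in progress form a Markov process, and
stability means that this process is ergodic.

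Bonald, Feuillet and Prouti\`ere \cite{BFP} showed that a cyclic network can be
unstable however small the demand. For acyclic networks they conjectured that no
capacity is lost in the limit of small access rates. Feuillet
\cite[Theorems 4 and 5]{F} proved the conjecture for linear networks and for
upstream trees. For linear networks, his proof uses fluid limits, an averaging
principle in the manner of \cite{HK}, a second scaling limit in the access rates,
and the convergence of stationary distributions under that scaling. For trees, it
combines the second limit with the stochastic comparisons of \cite{BJL} and
stabilizes the classes one after another. We know of no other proof.

Here both results are proved directly, as Theorems \ref{th:line} and
\ref{th:tree}, and Foster's criterion is the only external result used. The link
capacities are arbitrary, the thresholds on the access rates are explicit, and
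the ratios between access rates are unrestricted. We do not address general
acyclic networks.

\subsection*{Drift in place of averaging}
In a tree, the classes that send more than a given feasible vector of rates
together receive at least what this vector assigns to them. Their excess workload
is therefore a Lyapunov function. In a linear network, we keep Feuillet's
observation that the rate of the long route at the exit of the first link varies
slowly, and we use his equilibrium for the downstream classes when this rate is
frozen. We do not prove convergence to that equilibrium. We add a weighted
distance from it to the workload of the long route, and the decrease of this
distance pays for any throughput that the long route is missing.

The general devices are known. Adding a corrector to a Lyapunov function is the
perturbed test function method \cite{K}; see \cite{FST} for a related averaged
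drift criterion. Maxima of test functions appear in \cite{DM}, and the passage to
exponentials in \cite{H}. Distances of $\ell^1$ type are used for deterministic
monotone flow networks in \cite{CLS}. Our contribution is the choice of functions
for this model, together with the inequalities of Lemmas \ref{lem:corr} and
\ref{lem:tree}.

Section \ref{sec:model} presents the model and a drift criterion. Section
\ref{sec:line} reduces the stability of a linear network to one inequality.
Section \ref{sec:asym} proves the two theorems. The appendix, on which they do
not depend, recovers Feuillet's bounds for arbitrary access rates
\cite[Theorems 1 and 2]{F}.

\section{Flow-level model}\label{sec:model}

\subsection{Bandwidth allocation}

There are $L$ links, of capacities $C_l>0$, and $K$ classes of flows. Class $k$
has a route $r_k$ and an access rate $a_k>0$. The network is acyclic, so the
links can be ordered in a way that every route respects. With $n_k$ flows in
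progress, class $k$ enters its route at rate $x_k=a_kn_k$. A link $l$ with total
input $R$ multiplies each of its inputs by $p_l(R)=\min(1,C_l/R)$, where
$p_l(0)=1$. The throughput $\psi_k=\psi_k(x)$ is the rate at which class $k$
leaves its last link.

If a group of classes brings a rate $u$ to link $l$ and the other classes bring
$v$, the group leaves the link at rate
\[
T_l(u,v)=u\,p_l(u+v).
\]
For $u\le u'$ we have
\begin{equation}\label{eq:link}
0\le T_l(v,u)-T_l(v,u')\le T_l(u',v)-T_l(u,v)\le u'-u .
\end{equation}
The outer inequalities hold because $p_l$ is non-increasing and at most $1$. The
middle one holds because $T_l(u,v)+T_l(v,u)=\min(u+v,C_l)$ is non-decreasing
in $u$. In particular, $T_l$ is non-decreasing in its first argument,
non-increasing in its second, and $1$-Lipschitz in each.

\subsection{Flow dynamics}

Flows of class $k$ arrive at rate $\lambda_k>0$ and have exponential sizes of
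mean $1/\mu_k$. We put $\rho_k=\lambda_k/\mu_k$. The numbers of flows form an
irreducible Markov process $(N(t))$ on $\N^K$, with bounded jump rates and
generator
\[
\Omega V(n)=\sum_k\lambda_k\bigl(V(n+e_k)-V(n)\bigr)
+\sum_k\mu_k\psi_k(x)\bigl(V(n-e_k)-V(n)\bigr).
\]
The \emph{optimal stability conditions} are
\begin{equation}\label{eq:opt}
\sum_{k:\,l\in r_k}\rho_k<C_l\qquad\text{for every link }l .
\end{equation}

For a $(1/\eps)$-Lipschitz function $g$, let
\[
I_k[g](n)=\frac1{\mu_k}\sum_{j=1}^{n_k}g(a_kj).
\]
Then
\begin{equation}\label{eq:sum}
\Omega I_k[g]=\rho_kg(x_k+a_k)-\psi_kg(x_k)
\le g(x_k)(\rho_k-\psi_k)+\frac{a_k\rho_k}{\eps}.
\end{equation}
The smallness of the access rates is used only to control the last term.

\subsection{A drift criterion}

We use Foster's criterion in the following form \cite[Chapter 8]{R}. An
irreducible Markov process on $\N^K$ with bounded rates and jumps $\pm e_k$ is
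ergodic if there are $V\ge0$ and $\delta>0$ such that $\Omega V\le-\delta$
outside a finite set. The next lemma holds for any such process. We write
$\|n\|=\sum_k|n_k|$.

\begin{lemma}\label{lem:max}
Let $Y_1,\dots,Y_p$ be real functions on $\N^K$ with bounded increments, such
that $M=\max_iY_i$ tends to infinity with $\|n\|$. Suppose that there are
$\eta\in(0,1)$ and $\delta>0$ such that, when $M$ is large enough,
\[
\Omega Y_i\le-\delta\quad\text{for every $i$ with }Y_i\ge(1-\eta)M .
\]
Then the process is ergodic.
\end{lemma}

\begin{proof}
Let $\Lambda$ bound the total jump rate and $D$ the increments. Choose $s>0$ with
$sD\le1$ and $s\Lambda D^2\le\delta/2$. Since $e^z\le1+z+z^2$ on $[-1,1]$,
\[
\Omega e^{sY_i}\le s\,e^{sY_i}\,(\Omega Y_i+\delta/2).
\]
For large $M$, the right-hand side is negative if $Y_i\ge(1-\eta)M$, and is at
most $-(s\delta/2)e^{sM}$ if $Y_i=M$. For the other indices it is
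$O(e^{s(1-\eta)M})$. Hence $V=\sum_ie^{sY_i}$ satisfies $\Omega V\to-\infty$ as
$\|n\|\to\infty$, and Foster's criterion applies.
\end{proof}

\section{A stability condition for a linear network}\label{sec:line}

\subsection{Linear networks}

Class $0$ crosses links $1,\dots,L$ in this order, and class $l$ uses only link
$l$, for $1\le l\le L$. We take $L\ge2$, since a single link is an upstream tree.
Let $\theta_l$ be the rate of class $0$ after link $l$. Then
$\theta_1=T_1(x_0,x_1)\in[0,C_1]$ and
\begin{equation}\label{eq:rec}
\theta_l=T_l(\theta_{l-1},x_l),\qquad \psi_l=T_l(x_l,\theta_{l-1}),
\qquad 2\le l\le L .
\end{equation}
As $\theta_{l-1}\le C_1$, we have, for $l\ge2$,
\begin{equation}\label{eq:far}
\psi_l\ge T_l(x_l,C_1)\longrightarrow C_l\qquad\text{as }x_l\to\infty .
\end{equation}

Put $m=(n_2,\dots,n_L)$. For $\alpha\in[0,C_1]$, run the recursion \eqref{eq:rec}
from $\theta_1=\alpha$. Let $f(\alpha,m)$ be the resulting value of $\theta_L$,
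and let $\Omega^\alpha$ be the generator on $\N^{L-1}$ with birth rates
$\lambda_l$ and death rates $\mu_l\psi_l$, $2\le l\le L$. It acts on the variable
$m$ only, and satisfies \eqref{eq:sum} and \eqref{eq:far} as well. In the actual
network, $\psi_0=f(\theta_1,m)$.

A \emph{corrector} is a function $H$ on $[0,C_1]\times\N^{L-1}$ such that, for
some constant $A$,
\[
|H(\alpha,m)-H(\alpha',m')|\le A\bigl(|\alpha-\alpha'|+\|m-m'\|\bigr).
\]

\subsection{Stability from a corrector}

\begin{proposition}\label{prop:red}
Assume that $\rho_l<C_l$ for $2\le l\le L$. Suppose that there are
$b\in(0,C_1-\rho_1)$, $\delta>0$ and a corrector $H$ such that
\begin{equation}\label{eq:corr}
f-\Omega^\alpha H\ge\rho_0+\delta\qquad\text{on }[b,C_1]\times\N^{L-1}.
\end{equation}
Then $(N(t))$ is ergodic.
\end{proposition}

\begin{proof}
Subtracting $H(\alpha,0)$, we may assume that $|H(\alpha,m)|\le A\|m\|$. Write
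$C_1=y_0+y_1$ with $y_0>b$ and $y_1>\rho_1$. Choose $\eta\in(0,1/2)$ so small
that $q=(1-2\eta)/(1+\eta)$ satisfies $qy_0>b$ and $qy_1>\rho_1$. We apply Lemma
\ref{lem:max} to
\[
Y_0=\frac{x_0+a_0\mu_0H(\theta_1,m)}{y_0},\qquad Y_1=\frac{x_1}{y_1},\qquad
Y_l=Bn_l\quad(2\le l\le L),
\]
where $B>0$ is so large that $|Y_0-x_0/y_0|\le\eta\max_{l\ge2}Y_l$. These
functions have bounded increments. Their maximum $M$ satisfies
\[
|Y_0-x_0/y_0|\le\eta M,\qquad\text{hence}\qquad x_0+x_1\le(1+\eta)C_1M,
\]
and so $M\to\infty$ with $\|n\|$. Let $M$ be large and $Y_k\ge(1-\eta)M$.

If $k\ge2$, then $x_k$ is large. By \eqref{eq:far},
$\Omega Y_k=B\mu_k(\rho_k-\psi_k)$ is below a negative constant.

If $k\in\{0,1\}$, then $x_k\ge(1-2\eta)y_kM$. Link $1$ is therefore saturated,
and class $k$ leaves it at rate
\[
\frac{C_1x_k}{x_0+x_1}\ge qy_k .
\]
For $k=1$ this gives $\Omega Y_1\le(a_1\mu_1/y_1)(\rho_1-qy_1)<0$. For $k=0$ it
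gives $\theta_1\ge b$. In this case a jump of $n_0$ or $n_1$ changes
$\theta_1=C_1x_0/(x_0+x_1)$ by $O(1/M)$, and hence changes $H(\theta_1,m)$ by
$O(1/M)$. The other jumps leave $\theta_1$ fixed. By \eqref{eq:corr},
\[
\Omega Y_0=\frac{a_0\mu_0}{y_0}
\Bigl(\rho_0-f(\theta_1,m)+\Omega^{\theta_1}H(\theta_1,m)+O(1/M)\Bigr)
\le-\frac{a_0\mu_0\delta}{2y_0}. \qedhere
\]
\end{proof}

\section{Asymptotic stability}\label{sec:asym}

\subsection{Linear networks with small access rates}

It remains to find a corrector.

\begin{lemma}\label{lem:corr}
Let $\eps>0$, and assume that $\rho_l<C_l$ and $a_l\rho_l\le\eps^2$ for
$2\le l\le L$. Put $c=\min_{2\le l\le L}(C_l-\rho_l)$. There is a corrector $H$
such that
\[
f-\Omega^\alpha H\ge\min(\alpha,c)-2^L\eps
\qquad\text{on }[0,C_1]\times\N^{L-1}.
\]
\end{lemma}

\begin{proof}
Define functions of $\alpha$ by $t_1=\alpha$ and, for $2\le l\le L$,
\[
t_l=\min(t_{l-1},C_l-\rho_l),\qquad
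\gamma_l=\rho_l\max\Bigl(1,\frac{t_{l-1}}{C_l-\rho_l}\Bigr).
\]
Thus $t_L=\min(\alpha,c)$. Link $l$ turns the inputs $(t_{l-1},\gamma_l)$ into
the outputs $(t_l,\rho_l)$. Indeed, if $t_{l-1}\le C_l-\rho_l$ there is no loss,
and otherwise the inputs are a multiple, larger than one, of
$(C_l-\rho_l,\rho_l)$.

Let $\sigma(z)=\max(-1,\min(1,z/\eps))$ and
\[
H_l=I_l[\sigma(\,\cdot-\gamma_l)]
=\frac1{\mu_l}\sum_{j=1}^{n_l}\sigma(a_lj-\gamma_l),
\qquad H=\sum_{l=2}^L2^{L-l}H_l .
\]
The terms of $H_l$ are bounded by $1/\mu_l$ in absolute value and are Lipschitz
in $\alpha$. Only those with $a_lj<\eps+\max_\alpha\gamma_l$ depend on $\alpha$,
and there are finitely many of them. Hence $H$ is a corrector.

Fix $(\alpha,m)$ and put $d_l=|\theta_l-t_l|$, so that $d_1=0$. For $l\ge2$, let
$z=T_l(x_l,t_{l-1})-\rho_l$. We pass from the inputs $(t_{l-1},\gamma_l)$ to
$(\theta_{l-1},x_l)$ in two steps, using \eqref{eq:link} each time. Replacing
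$\gamma_l$ by $x_l$ shows that $z(x_l-\gamma_l)\ge0$ and
\[
|T_l(t_{l-1},x_l)-t_l|\le|z|\le|x_l-\gamma_l| .
\]
It follows that $\sigma(x_l-\gamma_l)\,z\ge|z|-\eps$: the left-hand side equals
$|z|$ if $|x_l-\gamma_l|\ge\eps$, and otherwise it is non-negative while
$|z|<\eps$. Replacing next $t_{l-1}$ by $\theta_{l-1}$ moves each output by at
most $d_{l-1}$. Therefore
\[
d_l\le|z|+d_{l-1},\qquad
\sigma(x_l-\gamma_l)(\psi_l-\rho_l)\ge|z|-\eps-d_{l-1}.
\]
Together with \eqref{eq:sum}, these inequalities give
\[
\Omega^\alpha H_l\le2d_{l-1}-d_l+2\eps .
\]
With the weights $2^{L-l}$ the sum telescopes, and
\[
\Omega^\alpha H\le-d_L+2^L\eps\le\theta_L-t_L+2^L\eps .
\]
This is the claim, since $\theta_L=f$.
\end{proof}

\begin{theorem}\label{th:line}
Consider a linear network satisfying \eqref{eq:opt}, and let
$\Delta=\min_{1\le l\le L}(C_l-\rho_0-\rho_l)>0$. If
\[
a_l\rho_l<4^{-L}\Delta^2\qquad\text{for }2\le l\le L,
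\]
then $(N(t))$ is ergodic, whatever $a_0$ and $a_1$ are. In particular, it is
ergodic for all sufficiently small access rates.
\end{theorem}

\begin{proof}
Let $\eps=\max_{l\ge2}\sqrt{a_l\rho_l}$. Since $2^L\eps<\Delta$, we can choose
$b$ with $\rho_0+2^L\eps<b<\rho_0+\Delta$. Then $b<C_1-\rho_1$ and $b<c$. For
$\alpha\ge b$, Lemma \ref{lem:corr} gives
$f-\Omega^\alpha H\ge b-2^L\eps>\rho_0$, and Proposition \ref{prop:red} applies.
\end{proof}

\subsection{Upstream trees with small access rates}

In an upstream tree, all routes end at a common link, the root, and two routes
that meet coincide from then on. The children of a link are the links that
immediately precede it on some route. The input of link $l$ thus consists of the
classes that start at $l$ and of the entire output of its children. Links used by
no class are discarded.

\begin{lemma}\label{lem:tree}
In an upstream tree, let $y\in\R_+^K$ satisfy $\sum_{k:\,l\in r_k}y_k\le C_l$ for
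every $l$. For $x\in\R_+^K$, put $S=\{k:x_k>y_k\}$. Then
\[
\sum_{k\in S}\psi_k(x)\ge\sum_{k\in S}y_k .
\]
\end{lemma}

\begin{proof}
Let $u_l$ be the sum of the $y_k$ over the classes of $S$ that use link $l$, and
$v_l$ the sum over the other classes that use $l$. We show by induction from the
leaves that the classes of $S$ leave link $l$ at total rate at least $u_l$.

They enter $l$ at total rate at least $u_l$. For those coming from a child this
is the induction hypothesis, and for those starting at $l$ it is the definition
of $S$. The other classes enter at total rate at most $v_l$, because they have
$x_k\le y_k$ and rates never increase along a route. By \eqref{eq:link}, the
output of $S$ is at least $T_l(u_l,v_l)$, which equals $u_l$ since
$u_l+v_l\le C_l$. At the root, this is the lemma.
\end{proof}

\begin{theorem}\label{th:tree}
Consider an upstream tree satisfying \eqref{eq:opt}, and choose $\eps>0$ such
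that $\sum_{k:\,l\in r_k}(\rho_k+\eps)\le C_l$ for every $l$. If
\[
\sum_ka_k\rho_k<\eps^2/2,
\]
then $(N(t))$ is ergodic. In particular, it is ergodic for all sufficiently small
access rates.
\end{theorem}

\begin{proof}
Let $V=\sum_kI_k[g_k]\ge0$, where
\[
g_k(u)=\frac1\eps\int_0^\eps\ind_{\{u>\rho_k+t\}}\,dt
\]
is $(1/\eps)$-Lipschitz. Outside a finite set of states, some $x_k$ exceeds
$\rho_k+\eps$, so that $S_t=\{k:x_k>\rho_k+t\}$ is non-empty for every
$t\in[0,\eps]$. Lemma \ref{lem:tree} with $y_k=\rho_k+t$ then gives
\[
\sum_kg_k(x_k)(\psi_k-\rho_k)
=\frac1\eps\int_0^\eps\sum_{k\in S_t}(\psi_k-\rho_k)\,dt
\ge\frac1\eps\int_0^\eps t\,dt=\frac\eps2 .
\]
By \eqref{eq:sum}, $\Omega V\le-\eps/2+\eps^{-1}\sum_ka_k\rho_k<0$ outside that
set, and Foster's criterion applies.
\end{proof}

\appendix

\section{Linear networks with arbitrary access rates}

If some $\rho_k$ exceeds the capacity of a link on its route, $(N(t))$ is
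transient by the law of large numbers. Assume from now on that $\rho_l<C_l$ for
$1\le l\le L$. By \eqref{eq:far} and Lemma \ref{lem:max} with $Y_l=n_l$, the
process with generator $\Omega^\alpha$ is ergodic. Let $\bar\phi(\alpha)$ be the
stationary mean of $f(\alpha,\cdot)$.

\begin{lemma}\label{lem:res}
Let $J\subset[0,C_1]$ be a compact interval, $F\subset\N^{L-1}$ a finite set, and
$\eps>0$. There is a bounded corrector $h$ such that, for all $\alpha$ in a
neighborhood of $J$ in $[0,C_1]$,
\begin{align*}
-\eps\le f+\Omega^\alpha h&\le\sup\nolimits_J\bar\phi+2\eps
&&\text{for all }m,\\
f+\Omega^\alpha h&\ge\inf\nolimits_J\bar\phi-2\eps&&\text{for }m\in F.
\end{align*}
\end{lemma}

\begin{proof}
Since $f\le T_l(C_1,x_l)$ for each $l\ge2$, we may enlarge $F$ so that $f\le\eps$
outside $F$. Fix $\beta\in J$, and let $(\tilde N(t))$ have generator
$\Omega^\beta$. For $r>0$, the bounded function
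\[
h_\beta(m)=\E_m\int_0^\infty e^{-rt}f(\beta,\tilde N(t))\,dt
\]
satisfies $f(\beta,\cdot)+\Omega^\beta h_\beta=rh_\beta\ge0$. By ergodicity, we
can choose $r$ so small that $|rh_\beta-\bar\phi(\beta)|\le\eps$ on $F$. The
strong Markov property at the hitting time of $F$ then gives
$rh_\beta\le\bar\phi(\beta)+\eps$ everywhere.

By \eqref{eq:link}, $f$ and the rates of $\Omega^\alpha$ are Lipschitz in
$\alpha$, uniformly in $m$. Hence
$|f(\alpha,\cdot)+\Omega^\alpha h_\beta-rh_\beta|\le\eps$ for $\alpha$ in an open
neighborhood $U_\beta$ of $\beta$. Cover $J$ by finitely many $U_\beta$. Take
Lipschitz functions $\chi_\beta\ge0$ that vanish outside $U_\beta$ and sum to $1$
near $J$, and set $h(\alpha,m)=\sum_\beta\chi_\beta(\alpha)h_\beta(m)$. Near $J$,
$f+\Omega^\alpha h$ is a convex combination of functions satisfying the required
bounds.
\end{proof}

\begin{theorem}[Feuillet]\label{th:bounds}
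The process $(N(t))$ is ergodic if $\rho_0<\inf_{[C_1-\rho_1,C_1]}\bar\phi$. It
is transient if $\rho_0>\sup_{[0,C_1-\rho_1]}\bar\phi$.
\end{theorem}

\begin{proof}
\emph{Ergodicity.} Let $J=[C_1-\rho_1,C_1]$ and write
$\inf_J\bar\phi=\rho_0+4\eps$. By \eqref{eq:far}, there are $\kappa,B>0$ such
that $\psi_l\ge\rho_l+\kappa$ whenever $l\ge2$ and $x_l\ge B$. Increase $B$ so
that $C_1\sum_{l\ge2}a_l\rho_l\le\eps\kappa B$. Put
\[
g(u)=\min\bigl(1,(u-B)^+/B\bigr),\qquad W=\frac{C_1}{\kappa}\sum_{l\ge2}I_l[g].
\]
By \eqref{eq:sum}, $\Omega^\alpha W\le\eps$ everywhere, and
$\Omega^\alpha W\le\eps-C_1$ outside the finite set
$F=\{m:\max_{l\ge2}x_l\le2B\}$. Take $h$ from Lemma \ref{lem:res}. Since
$\bar\phi\le C_1$, the corrector $H=W-h$ satisfies
$f-\Omega^\alpha H\ge\inf_J\bar\phi-3\eps=\rho_0+\eps$ for all $m$ and all
$\alpha$ near $J$. Proposition \ref{prop:red} applies.

\emph{Transience.} Let $J=[0,C_1-\rho_1]$ and write
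$\sup_J\bar\phi=\rho_0-3\eps$. Lemma \ref{lem:res} gives a bounded corrector $h$
and $b\in(C_1-\rho_1,C_1)$ such that $f+\Omega^\alpha h\le\rho_0-\eps$ for
$\alpha\le b$. Choose $y_0,y_1,\eta>0$ with $y_0+y_1=C_1$, $(1+\eta)y_0<b$ and
$(1+\eta)y_1<\rho_1$. Put
\[
Y_0=\frac{x_0-a_0\mu_0h(\theta_1,m)}{y_0},\qquad Y_1=\frac{x_1}{y_1},\qquad
M=\min(Y_0,Y_1).
\]
As $h$ is bounded, $x_0+x_1\ge C_1M-O(1)$. If $M$ is large and
$Y_k\le(1+\eta)M$, then class $k$ leaves link $1$ at rate at most
$(1+\eta)y_k+O(1/M)$. Thus $\theta_1\le b$ if $k=0$, and $\psi_1$ stays below
$\rho_1$ by a fixed margin if $k=1$. The drift formulas in the proof of
Proposition \ref{prop:red}, with $H=-h$, give $\Omega Y_k\ge\delta$ for a
constant $\delta>0$.

Apply the exponential inequality in the proof of Lemma \ref{lem:max} to $-Y_0$
and $-Y_1$. For small $s>0$, the bounded function $V=e^{-sY_0}+e^{-sY_1}$
satisfies
\[
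\Omega V\le-(s\delta/2)e^{-sM}+O\bigl(e^{-s(1+\eta)M}\bigr)\le0
\]
on $\{M\ge R\}$, for some large $R>0$. So $V(N(t))$, stopped on entering the
non-empty set $\{M<R\}$, is a non-negative supermartingale. On that set,
$V\ge e^{-sR}$. If $n_0$ and $n_1$ are initially so large that $V<e^{-sR}$, the
set is reached with probability less than one. By irreducibility, $(N(t))$ is
transient.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP} T.~Bonald, M.~Feuillet and A.~Prouti\`ere,
\emph{Is the ``Law of the Jungle'' sustainable for the Internet?},
Proc.\ IEEE INFOCOM, 2009.

\bibitem{BJL} S.~Borst, M.~Jonckheere and L.~Leskel\"a,
\emph{Stability of parallel queueing systems with coupled service rates},
Discrete Event Dyn.\ Syst.\ 18 (2008).

\bibitem{CLS} G.~Como, E.~Lovisari and K.~Savla,
\emph{Throughput optimality and overload behavior of dynamical flow networks
under monotone distributed routing},
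IEEE Trans.\ Control Netw.\ Syst.\ 2 (2015); arXiv:1308.1993.

\bibitem{DM} D.~Down and S.~P.~Meyn,
\emph{Piecewise linear test functions for stability and instability of queueing
networks}, Queueing Syst.\ 27 (1997), 205--226.

\bibitem{F} M.~Feuillet,
\emph{On the flow-level stability of data networks without congestion control:
the case of linear networks and upstream trees}, arXiv:1006.2313 (2010).

\bibitem{FST} S.~Foss, S.~Shneer and A.~Tyurlikov,
\emph{Stability of a Markov-modulated Markov chain, with application to a
wireless network governed by two protocols}, arXiv:1105.0270 (2011).

\bibitem{H} B.~Hajek,
\emph{Hitting-time and occupation-time bounds implied by drift analysis with
applications}, Adv.\ Appl.\ Probab.\ 14 (1982), 502--525.

\bibitem{HK} P.~J.~Hunt and T.~G.~Kurtz,
\emph{Large loss networks}, Stochastic Process.\ Appl.\ 53 (1994).

\bibitem{K} H.~J.~Kushner,
\emph{Approximation and Weak Convergence Methods for Random Processes},
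MIT Press, 1984.

\bibitem{MR} L.~Massouli\'e and J.~W.~Roberts,
\emph{Bandwidth sharing and admission control for elastic traffic},
Telecommun.\ Syst.\ 15 (2000).

\bibitem{R} P.~Robert, \emph{Stochastic Networks and Queues}, Springer, 2003.

\end{thebibliography}

\end{document}
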